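\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Jord}{\operatorname{Jord}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\ab}{\lvert\,\cdot\,\rvert}
\newcommand{\fin}{\hfill$\square$}
\title{A short proof of the holomorphy of intertwining operators
normalized by Arthur parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of M{\oe}glin's holomorphy theorem
\cite[Th\'eor\`eme 3.2.1]{M}. Let $G$ be a $p$-adic classical group, $\pi$ a
member of an Arthur packet $\Pi(\psi)$ of $G$, and $\sigma$ a unitary Steinberg
representation of a general linear group. Divide the standard intertwining
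operator $M(s,\pi)$ on $\sigma\ab^s\rtimes\pi$ by the Langlands--Shahidi factor
$r(s,\psi)$, computed from $\psi$ and not from the Langlands parameter of $\pi$.
The theorem says that the quotient has no pole at any real $s\geq0$. It is the
local input for the study of residues of Eisenstein series in \cite{M08,M11}.

The point $s=0$ follows formally from unitarity, and there I keep M{\oe}glin's
argument. The difficulty lies at $s>0$. The proof in \cite{M} uses the explicit
construction of the packets and a nested induction on $\psi$, with cases
according to the signs and relative positions of the Jordan blocks. It is the
only proof I know, and it is the one quoted in recent work such as
\cite[Theorem 7.8]{HLL}. The method of Luo \cite{Luo} concerns generic discrete
series $\pi$.

The proof below does not construct the packet and has no induction on $\psi$.
It uses the property that defines $\Pi(\psi)$: a linear combination of its
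members transfers to a representation $\pi^{GL}(\psi)$ of a general linear
group. Fix $s_0>0$, and let $\xi$ be the last cuspidal representation in the
segment of $\sigma\ab^{-s_0}$. Let $\kappa(\pi)$ be the largest number of copies
of $\xi$ that can be removed from $\pi$ by successive Jacquet functors, when only
members of that segment may be removed. We prove that, at $s_0$,
\[
\text{order of the pole of }M(s,\pi)\ \leq\ \kappa(\pi)\ \leq\
\kappa(\pi^{GL}(\psi))\ \leq\ \text{order of the pole of }r(s,\psi).
\]
The first inequality holds for every irreducible $\pi$ and comes from the
geometric lemma. The second comes from transfer, once we have found a term that
cannot cancel in the linear combination. The third is read off from the Jacquet
module of a Speh representation.

Several of the ideas are borrowed. Factoring an operator along an embedding of
$\pi$ is the method of \cite{MW89} and \cite{M}. Controlling the Jacquet modules
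of a packet through twisted transfer is due to M{\oe}glin and Waldspurger
\cite{MW06}, and is used systematically by M{\oe}glin \cite{M14} and Xu
\cite{Xu}. The decomposition in \S\ref{reduction} is the analogue for $G$ of the
decomposition into saturated and reduced parts of Lapid and M\'inguez
\cite[\S7]{LM}. That decomposition extends the highest derivatives of Jantzen
\cite{J} and M\'inguez \cite{Mi}; see \cite{Chan} for related invariants, and
\cite{AM} for derivatives on classical groups. Droschl \cite{Dr} uses it to
compute orders of poles for general linear groups, and his paper is the closest
in method to \S\ref{poles}. The contribution here is to show that the single
integer $\kappa$ both bounds the pole and survives transfer. No lemma of
\cite{M} is used.

\tableofcontents

\section{General notation}\label{notation}

The field $F$ is $p$-adic, and $G$ is one of the groups considered in \cite{M}:
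symplectic, orthogonal, unitary, general spin or unitary similitude, not
necessarily quasi-split. Even orthogonal and even general spin groups are taken
in their disconnected form; the theorem for the identity component follows by
restriction. General linear groups are over $F$, or over the quadratic extension
in the unitary cases. Representations are smooth and of finite length, and
induction and Jacquet functors are normalized. We write $\tau\times\tau'$ for
induction to a general linear group, and $\tau\rtimes\pi$ for induction from
$GL(d)\times G$.

The non-trivial Weyl element of $GL(d)\times G$ carries $\tau\otimes\pi$ to
$\tau^*\otimes\pi$. Here $\tau^*$ is the contragredient $\tau^\vee$, conjugated
in the unitary cases and twisted by the central character of $\pi$ in the spin
cases. For similitude groups the Weyl element may also twist $\pi$ by a
character trivial on the linear factors of all Levi subgroups. This affects
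neither poles nor the vanishing of Jacquet modules, and we leave it out of the
notation. We fix a unitary cuspidal representation $\rho$ of $GL(d_\rho)$ and
assume, as in \cite{M}, that $\rho^*\simeq\rho$.

\paragraph{Words.}
A \emph{letter} is a real number $x$, standing for $\rho\ab^x$. Let $\pi$ be a
representation of $G$, and take its semisimplified Jacquet module for the Levi
subgroup $GL(d_\rho)\times G'$. The terms with first factor $\rho\ab^x$ add up
to $\rho\ab^x\otimes\Jac_x\pi$; this defines $\Jac_x\pi$, which is $0$ if there
is no such Levi subgroup. For general linear groups, $\Jac_x$ is defined in the
same way, and $\Jac^r_x$ is defined using the last factor. The geometric lemma
\cite{BZ} gives the following rules in the Grothendieck group (see \cite{T,MT}
for the second):
\begin{align}
\Jac_x(\tau\times\tau')&=(\Jac_x\tau)\times\tau'+\tau\times\Jac_x\tau',
\quad\text{and likewise for }\Jac^r_x,\label{L1}\\
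\Jac_x(\tau\rtimes\pi)&=(\Jac_x\tau)\rtimes\pi+(\Jac^r_{-x}\tau)\rtimes\pi
+\tau\rtimes\Jac_x\pi.\label{L2}
\end{align}
For a \emph{word} $w=(x_1,\dots,x_m)$ put
$\Jac_w=\Jac_{x_m}\circ\dots\circ\Jac_{x_1}$. We say that $w$ \emph{occurs} in
$\pi$ if $\Jac_w\pi\neq0$.

\paragraph{Segments.}
For $x-y\in\mathbb Z_{\geq0}$, the \emph{segment} $\langle x,\dots,y\rangle$ is
the unique irreducible subrepresentation of
$\rho\ab^x\times\rho\ab^{x-1}\times\dots\times\rho\ab^y$. In particular
$\St(\rho,a)=\langle (a-1)/2,\dots,-(a-1)/2\rangle$. We use the following facts;
the first three are in \cite[\S9]{Z}.
\begin{enumerate}
\item[(a)] $\Jac_z$ kills a segment unless $z$ is its first letter, and then
removes that letter. The same holds for $\Jac^r_z$ and the last letter.
\item[(b)] A product of segments with the same last letter is irreducible, and
does not depend on the order of the factors.
\item[(c)] An irreducible representation with cuspidal support in
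$\rho\ab^{y+\mathbb Z}$ embeds in a product
$\langle x_1,\dots,y_1\rangle\times\dots\times\langle x_t,\dots,y_t\rangle$ with
$y_1\leq\dots\leq y_t$. (This is the Langlands classification, after commuting
nested segments.)
\item[(d)] Put $B=(a-b)/2$ and $A=(a+b)/2-1$; note that $B$ may be negative. The
words occurring in $\Speh(\St(\rho,a),b)$ are obtained by deleting entries of
the matrix
\[
\begin{matrix}
B&B-1&\cdots&-A\\
B+1&B&\cdots&-A+1\\
\vdots&\vdots&&\vdots\\
A&A-1&\cdots&-B
\end{matrix}
\]
one at a time, each entry being deleted only after those above it and those to
its left \cite{KL}.
\end{enumerate}

\paragraph{Intertwining operators.}
We use the general properties of standard operators in \cite[IV.1, IV.3]{W}.
They are rational in the twisting parameter, they are compatible with induction
in stages and with passage to a subrepresentation of the inducing
representation, and they factor along reduced decompositions. For cuspidal $c$,
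the operator $c\times c\ab^t\to c\ab^t\times c$ has a simple pole at $t=0$
\cite{O}.

\section{Reminders on Arthur packets}

\subsection{Definition of the packets}

Let $\psi$ be an Arthur parameter of $G$, bounded on the Weil group. Its
irreducible summands, counted with multiplicity, form a multiset $\Jord(\psi)$
of triples $(\rho',a,b)$ with $\rho'$ unitary cuspidal. Put
\[
\pi^{GL}(\psi)=\mathop{\times}_{(\rho',a,b)\in\Jord(\psi)}\Speh(\St(\rho',a),b).
\]
We take the definition of the packet given in \cite[\S2.1]{M}. Thus $\Pi(\psi)$
is the finite set of irreducible representations of $G$ for which a stable
combination
\[
\Theta_\psi=\sum_{\pi\in\Pi(\psi)}c_\pi\,\pi,\qquad\text{with all }c_\pi\neq0,
\]
transfers to the twisted trace of $\pi^{GL}(\psi)$. If $G$ is not quasi-split,
the transfer passes through the quasi-split inner form. If $G$ is disconnected,
$\Theta_\psi$ is induced from the corresponding combination on the identity
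component, which is invariant under conjugation by $G$. As in \cite{M}, the
packet is taken as given; for its existence see \cite{A,Mok,MR}. We shall not
need the values of the $c_\pi$.

\subsection{Transfer and Jacquet modules}

Endoscopic transfer commutes with Jacquet modules. Precisely, let
$w=(x_1,\dots,x_m)$. Consider the part of the Jacquet module of $\pi^{GL}(\psi)$
obtained by removing $x_1,\dots,x_m$ on the left and $-x_1,\dots,-x_m$ on the
right. Then $\Jac_w\Theta_\psi$ is the stable combination that corresponds under
transfer to the twisted trace of this part, up to a non-zero constant. See
\cite[\S4.2]{MW06} and \cite[\S2.6]{M14}; general twisted endoscopic data are
treated in \cite[\S6 and Appendix C]{Xu}, and the passage to inner forms in
\cite{H}.

If $w$ does not occur in $\pi^{GL}(\psi)$, the part in question is zero. Hence
\begin{equation}\label{transfer}
\Jac_w\Theta_\psi\neq0\quad\Longrightarrow\quad w\text{ occurs in }\pi^{GL}(\psi).
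\end{equation}
This does not yet constrain an individual member of the packet, since terms may
cancel in $\Jac_w\Theta_\psi$.

\section{The normalization and the statement of the theorem}

\subsection{Normalization}

Fix $\psi$, a representation $\pi\in\Pi(\psi)$ and an integer $a_0\geq1$. Put
$\sigma=\St(\rho,a_0)$ and $\sigma_s=\sigma\ab^s$. Let
\[
M(s,\pi):\ \sigma_s\rtimes\pi\longrightarrow\sigma_{-s}\rtimes\pi
\]
be the standard operator. Put $N_\psi(s,\pi)=r(s,\psi)^{-1}M(s,\pi)$, where
\[
r(s,\psi)=\frac{L(\sigma,r_G,2s)}{L(\sigma,r_G,2s+1)}
\prod_{(\rho',a,b)\in\Jord(\psi)}
\frac{L(\sigma\times\St(\rho',a)^\vee,\,s-(b-1)/2)}
     {L(\sigma\times\St(\rho',a)^\vee,\,s+(b+1)/2)}.
\]
Here $r_G$ is the symmetric square, exterior square or Asai representation,
possibly twisted, that Langlands and Shahidi attach to $G$. For orthogonal and
symplectic groups the contragredients can be dropped, because $\psi$ is
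self-dual.\footnote{In \cite[\S3.1]{M} the first quotient is printed with $\rho$
in place of $\sigma$. We use $\sigma$, as in \cite[\S3.3]{M} and \cite{M11}.
This makes no difference for $s>0$.}

\subsection{Statement of the theorem and plan of the proof}

\begin{thm}[M{\oe}glin]\label{main}
For every $\pi\in\Pi(\psi)$, the operator $N_\psi(s,\pi)$ is holomorphic at
every real $s\geq0$.
\end{thm}

\paragraph{The point $s=0$.}
Here, and only here, we use two further facts, the same two as in \cite{M}.
First, $\pi$ is unitary (\cite[Theorem 1.5.1]{A}, \cite[Theorem 2.5.1]{Mok}; it
is a standing assumption in \cite{M}). Second, the composite of $M(s,\pi)$ with
the standard operator in the reverse direction is a scalar $j(s)$, which has the
same order at $0$ as $r(s,\psi)r(-s,\psi)$. This is the formula for the
Plancherel measure \cite[\S2.1]{M08}; see also \cite[\S2.3]{A}.

Realize the induced representations on fixed pre-Hilbert spaces, by restriction
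to a good maximal compact subgroup. For small non-zero $s\in i\mathbb R$, the
reverse operator is the adjoint of $M(s,\pi)$. So for every vector $f$,
\[
\|N_\psi(s,\pi)f\|^2=j(s)\,|r(s,\psi)|^{-2}\,\|f\|^2.
\]
The right side stays bounded as $s\to0$. The function $N_\psi(s,\pi)f$ is
meromorphic with values in a finite-dimensional space, so it has no pole at $0$.

\paragraph{The points $s>0$.}
From now on we fix a real number $s_0>0$ and put
\[
A_0=\frac{a_0-1}2+s_0,\qquad B_0=\frac{a_0-1}2-s_0,\qquad
I=\{B_0,B_0-1,\dots,-A_0\}.
\]
Thus $\sigma_{-s_0}=\langle B_0,\dots,-A_0\rangle$ and
$\sigma_{s_0}=\langle A_0,\dots,-B_0\rangle$. In Section~\ref{proof}, the
positivity of $s_0$ is used only through the fact that
\begin{equation}\label{key}
A_0\notin I.
\end{equation}
An \emph{$I$-word} is a word, possibly empty, with all its letters in $I$. Its
\emph{weight} is the number of its letters equal to $-A_0$. For a non-zero
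representation $\pi$ of a classical or general linear group, put
\[
\kappa(\pi)=\text{the largest weight of an $I$-word occurring in }\pi.
\]
The three inequalities of the introduction are proved in \S\ref{poles},
\S\ref{packet} and \S\ref{end}.

\subsection{Poles of the normalizing factor}

With $A$ and $B$ as in (d), let $n(\psi)$ be the number of triples
$(\rho,a,b)\in\Jord(\psi)$, counted with multiplicity, such that
\begin{equation}\label{cond}
B_0-B,\qquad A-A_0,\qquad B+A_0\qquad\text{are all non-negative integers.}
\end{equation}

\begin{lem}\label{factor}
The function $r(s,\psi)$ has a pole of order exactly $n(\psi)$ at $s_0$.
\end{lem}

Local $L$-factors have no zeros, and those of tempered representations have no
poles in $\operatorname{Re}s>0$. So only the numerators in the product over
$\Jord(\psi)$ matter. By \cite[Theorem 8.2]{JPSS},
\[
L(\sigma\times\St(\rho',a)^\vee,s)=\prod_{\ell}L(\rho\times\rho'^\vee,s+\ell),
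\qquad \ell=\tfrac{|a-a_0|}2,\ \tfrac{|a-a_0|}2+1,\ \dots,\ \tfrac{a+a_0}2-1.
\]
The function $L(\rho\times\rho'^\vee,s)$ has a real pole only when
$\rho'\simeq\rho$, and then this pole is at $0$ and is simple. Hence a triple
contributes at most a simple pole. It does so exactly when $\rho'\simeq\rho$ and
$\ell=(b-1)/2-s_0$ is in the list above. For this value of $\ell$,
\[
\ell-\tfrac{a-a_0}2=B_0-B,\qquad \ell-\tfrac{a_0-a}2=A-A_0,\qquad
\tfrac{a+a_0}2-1-\ell=B+A_0,
\]
so the condition is \eqref{cond}.\fin

\section{Proof}\label{proof}

\subsection{Two known lemmas}

Both lemmas are classical (compare \cite[IV.1]{W} and \cite[Part I]{MW89}), and
we include their proofs. Let $P$ and $P'$ be maximal standard parabolic
subgroups of a classical or general linear group, and $v$ the Weyl element for
which $vPv^{-1}$ is opposite to $P'$. Let $\tau_t$ be a family of unramified
twists of an irreducible representation of the Levi subgroup of $P$, non-constant
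modulo characters of the whole group. Let
$M(t):\operatorname{Ind}_P\tau_t\to\operatorname{Ind}_{P'}v\tau_t$ be the
standard operator.

\begin{lem}\label{regular}
If $v\tau_0$ has multiplicity one in the Jacquet module of
$\operatorname{Ind}_P\tau_0$ along $P'$, then $M(t)$ is holomorphic at $0$.
\end{lem}

Let $V\subset\operatorname{Ind}_P\tau_0$ be the space of functions supported in
the open cell $Pv^{-1}P'$. By the geometric lemma, its image in the Jacquet
module is a copy of $v\tau_0$. Let $f\in V$, and let $f_t$ be the flat section
through $f$. The integral defining $(M(t)f_t)(1)$ is over a compact set
independent of $t$, so it is entire.

Suppose that $M(t)$ has a pole at $0$. Its leading Laurent coefficient $M_0$ is
a non-zero intertwining operator. By Frobenius reciprocity,
$f\mapsto(M_0f)(1)$ induces a non-zero map from the Jacquet module to $v\tau_0$.
We have just seen that this map kills the image of $V$. So $v\tau_0$ has
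multiplicity at least two.\fin

\begin{lem}\label{GL}
Let $\delta$ and $\delta'$ be segments. The standard operator
$\delta\times\delta'\ab^t\to\delta'\ab^t\times\delta$ has at most a simple pole
at $t=0$. It is holomorphic there if the first letter of $\delta$ is not a
letter of $\delta'$.
\end{lem}

Embed $\delta'$ in the product of its letters and factor the operator. These
letters are distinct, so it is enough to treat $\delta'=\rho\ab^x$. If $x$ is
not the first letter of $\delta$, then $\Jac_x(\delta\times\rho\ab^x)=\delta$,
and Lemma~\ref{regular} applies. If it is, embed $\delta$ in
$\rho\ab^x\times\delta''$, where $\delta''$ is empty or begins with $x-1$.
Moving $\rho\ab^{x+t}$ past $\delta''$ gives no pole, by the first case. Moving
it past $\rho\ab^x$ gives the simple pole of the cuspidal case.\fin

\subsection{Reduction to the case $\kappa=0$}\label{reduction}

A \emph{tail} is a segment $\langle x,\dots,-A_0\rangle$ with $x\in I$. By (b),
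a product $\delta$ of tails is irreducible. It is determined by its cuspidal
support, since the multiplicity of $x\in I$ in the support is the number of
tails whose first letter is at least $x$. We write $|\delta|$ for the total
number of its letters.

\begin{lem}\label{embed}
Every irreducible representation $\pi$ of $G$ embeds in some
$\delta\rtimes\pi'$, where $\delta$ is a product of tails, possibly empty, and
$\pi'$ is irreducible with $\kappa(\pi')=0$.
\end{lem}

If $\kappa(\pi)=0$, take $\pi'=\pi$. Otherwise an $I$-word containing $-A_0$
occurs in $\pi$. So a Jacquet module of $\pi$ has an irreducible subquotient
$\tau\otimes\pi_1$ in which the cuspidal support of $\tau$ lies in $I$ and
contains $-A_0$. The Jacquet module is a direct sum of pieces indexed by the
cuspidal support of the linear factor, so we may choose $\tau\otimes\pi_1$ to be
a quotient. Then $\pi\hookrightarrow\tau\rtimes\pi_1$.

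Since $-A_0$ is the smallest element of $I$, fact (c) gives
$\tau\hookrightarrow\delta_1\times\tau'$ with $\delta_1$ a tail. Thus $\pi$
embeds in $\delta_1\rtimes(\tau'\rtimes\pi_1)$. Being irreducible, it embeds in
$\delta_1\rtimes\pi_2$ for some irreducible subquotient $\pi_2$ of
$\tau'\rtimes\pi_1$. Apply induction on the rank to $\pi_2$.\fin

\begin{lem}\label{count}
Let $\delta$ be a product of $k$ tails, and let $\pi'$ be irreducible with
$\kappa(\pi')=0$. Let $w$ be an $I$-word occurring in $\delta\rtimes\pi'$.
\begin{enumerate}
\item[(i)] The weight of $w$ is at most $k$.
\item[(ii)] If the weight is $k$, then $w$ has at least $|\delta|$ letters.
\item[(iii)] If the weight is $k$ and $w$ has exactly $|\delta|$ letters, then
$\Jac_w(\delta\rtimes\pi')=m\pi'$, where $m>0$ is the integer $\Jac_w\delta$.
\end{enumerate}
Moreover, every non-zero subrepresentation of $\delta\rtimes\pi'$ has
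$\kappa=k$.
\end{lem}

Apply \eqref{L1} and \eqref{L2} one letter at a time. At each stage, what
remains of a tail is empty or ends with $-A_0$. So the middle term of \eqref{L2}
could contribute only for the letter $A_0$, which \eqref{key} excludes. Each
letter of $w$ is therefore taken from the beginning of what remains of a tail,
or from $\pi'$.

The letters taken from $\pi'$ form an $I$-word occurring in $\pi'$, so none of
them is $-A_0$. A tail supplies $-A_0$ at most once, and only when it has been
used up. This proves (i) and (ii). In case (iii), all the tails are used up and
no letter is left to be taken from $\pi'$, which gives the formula.

Finally, by Frobenius reciprocity, $\delta\otimes\pi'$ is a quotient of the
Jacquet module of every non-zero subrepresentation. The word obtained by writing
the $k$ tails one after another therefore occurs in it, and has weight $k$.\fin

\subsection{Consequence for the intertwining operators}\label{poles}

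\begin{prop}\label{bound}
For every irreducible representation $\pi$ of $G$, the pole of $M(s,\pi)$ at
$s_0$ has order at most $\kappa(\pi)$.
\end{prop}

Suppose first that $\kappa(\pi)=0$. We compute
$\Jac_w(\sigma_{s_0}\rtimes\pi)$ for $w=(B_0,B_0-1,\dots,-A_0)$ by \eqref{L2}.
What remains of $\sigma_{s_0}$ always begins with $A_0$, so by \eqref{key} the
first term of \eqref{L2} never contributes. The letter $-A_0$ cannot come from
$\pi$, so it comes from the right end of $\sigma_{s_0}$. That end supplies the
letters $B_0,B_0-1,\dots,-A_0$ in this order, so it must supply the whole of
$w$. Hence $\Jac_w(\sigma_{s_0}\rtimes\pi)=\pi$. It follows that
$\sigma_{-s_0}\otimes\pi$ has multiplicity one in the Jacquet module of
$\sigma_{s_0}\rtimes\pi$. By Lemma~\ref{regular}, $M(s,\pi)$ is holomorphic at
$s_0$.

In general, take $\pi\hookrightarrow\delta\rtimes\pi'$ as in Lemma~\ref{embed}.
By Lemma~\ref{count}, $\delta$ is a product of $k=\kappa(\pi)$ tails. The
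operator $M(s,\pi)$ is the restriction of the composite
\[
\sigma_s\times\delta\rtimes\pi'\longrightarrow
\delta\times\sigma_s\rtimes\pi'\longrightarrow
\delta\times\sigma_{-s}\rtimes\pi'\longrightarrow
\sigma_{-s}\times\delta\rtimes\pi'.
\]
The first arrow moves $\sigma_s$ past each tail. It is holomorphic at $s_0$ by
Lemma~\ref{GL}, because the first letter $A_0$ of $\sigma_{s_0}$ lies in no
tail. The second arrow is holomorphic by the case just treated. The third is a
product of $k$ operators, each with at most a simple pole by
Lemma~\ref{GL}.\fin

\subsection{From the packet to the general linear group}\label{packet}

\begin{prop}\label{nocancel}
For every $\pi\in\Pi(\psi)$ we have $\kappa(\pi)\leq\kappa(\pi^{GL}(\psi))$.
\end{prop}

For each member of the packet, choose an embedding as in Lemma~\ref{embed}.
Among these embeddings, select $\pi\hookrightarrow\delta\rtimes\pi'$ so that
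$k=\kappa(\pi)$ is as large as possible and, subject to this, $|\delta|$ is as
small as possible. It suffices to prove the inequality for this $\pi$. Let $w$
be the word obtained by writing the tails of $\delta$ one after another. It has
weight $k$ and $|\delta|$ letters. Put $m=\Jac_w\delta>0$.

By Frobenius reciprocity, $\Jac_w$ of any irreducible subrepresentation of
$\delta\rtimes\pi'$ contains $m\pi'$. By Lemma~\ref{count}(iii), this is all of
$\Jac_w(\delta\rtimes\pi')$. So $\pi$ is the only irreducible subrepresentation
of $\delta\rtimes\pi'$, and $\Jac_w\pi=m\pi'$.

Now let $\pi_1\in\Pi(\psi)$ be such that $\Jac_w\pi_1$ contains $\pi'$. Apply
Lemma~\ref{count} to its chosen embedding
$\pi_1\hookrightarrow\delta'\rtimes\pi_1'$. By (i), $\kappa(\pi_1)\geq k$, and
equality holds by the maximality of $k$. By (ii), $|\delta'|\leq|\delta|$, and
equality holds by the minimality of $|\delta|$. By (iii), $\pi_1'\simeq\pi'$ and
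$w$ occurs in $\delta'$. So $\delta'$ and $\delta$ have the same cuspidal
support, and are isomorphic. Thus $\pi_1$ embeds in $\delta\rtimes\pi'$, and
$\pi_1\simeq\pi$.

The coefficient of $\pi'$ in $\Jac_w\Theta_\psi$ is therefore $mc_\pi$, which is
not zero. By \eqref{transfer}, $w$ occurs in $\pi^{GL}(\psi)$.\fin

\subsection{End of the proof}\label{end}

\begin{lem}\label{speh}
We have $\kappa(\pi^{GL}(\psi))\leq n(\psi)$.
\end{lem}

By \eqref{L1}, an $I$-word occurring in $\pi^{GL}(\psi)$ is a shuffle of
$I$-words occurring in the factors $\Speh(\St(\rho',a),b)$. Consider one of
these words that contains $-A_0$. Then $\rho'\simeq\rho$, and the word is
obtained from the matrix in (d).

An entry $-A_0$ outside the first row cannot be deleted, because the entry above
it is $-A_0-1\notin I$. So the word has weight one, and $-A_0$ lies in the first
row. This means that $B+A_0$ and $A-A_0$ are non-negative integers. The first
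letter of the word is $B$, so $B\in I$ and $B_0-B$ is a non-negative integer.
Thus a factor contributes at most one to the weight, and contributes only if it
satisfies \eqref{cond}.\fin

\medskip
By Propositions~\ref{bound} and~\ref{nocancel} and Lemma~\ref{speh}, the pole of
$M(s,\pi)$ at $s_0$ has order at most $n(\psi)$ for every $\pi\in\Pi(\psi)$. By
Lemma~\ref{factor}, $r(s,\psi)^{-1}$ has a zero of order $n(\psi)$ there. Hence
$N_\psi(s,\pi)$ is holomorphic at $s_0$. This completes the proof of
Theorem~\ref{main}.\fin

\begin{thebibliography}{99}\small

\bibitem{A} J. Arthur, \emph{The endoscopic classification of representations:
orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AM} H. Atobe and A. M\'inguez, The explicit Zelevinsky--Aubert duality,
\emph{Compos. Math.} 159 (2023).

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, Induced representations of
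reductive $p$-adic groups I, \emph{Ann. Sci. \'Ec. Norm. Sup.} 10 (1977).

\bibitem{Chan} K. Y. Chan, Construction of simple quotients of
Bernstein--Zelevinsky derivatives and highest derivative multisegments II:
minimal sequences, arXiv:2601.00667.

\bibitem{Dr} J. Droschl, Poles of intertwining operators in terms of irreducible
components of Lusztig's characteristic variety in type $A$, arXiv:2508.13817.

\bibitem{HLL} A. Hazeltine, B. Liu and C.-H. Lo, The intersection of local
Arthur packets for even orthogonal groups and applications, arXiv:2609.27261.

\bibitem{H} K. Hiraga, On functoriality of Zelevinski involutions,
\emph{Compos. Math.} 140 (2004).

\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983).

\bibitem{J} C. Jantzen, Jacquet modules of $p$-adic general linear groups,
\emph{Represent. Theory} 11 (2007).

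\bibitem{KL} A. Kret and E. Lapid, Jacquet modules of ladder representations,
\emph{C. R. Math. Acad. Sci. Paris} 350 (2012).

\bibitem{LM} E. Lapid and A. M\'inguez, A binary operation on irreducible
components of Lusztig's nilpotent varieties II, \emph{Pure Appl. Math. Q.} 21
(2025).

\bibitem{Luo} C. Luo, Casselman--Shahidi's conjecture on normalized intertwining
operators for groups of classical type, arXiv:2112.03531.

\bibitem{Mi} A. M\'inguez, Sur l'irr\'eductibilit\'e d'une induite parabolique,
\emph{J. reine angew. Math.} 629 (2009).

\bibitem{M08} C. M{\oe}glin, Formes automorphes de carr\'e int\'egrable non
cuspidales, \emph{Manuscripta Math.} 127 (2008).

\bibitem{M} C. M{\oe}glin, Holomorphie des op\'erateurs d'entrelacement
normalis\'es \`a l'aide des param\`etres d'Arthur, \emph{Canad. J. Math.} 62
(2010). Numbering follows arXiv:0801.3339.

\bibitem{M11} C. M{\oe}glin, Image des op\'erateurs d'entrelacements
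normalis\'es et p\^oles des s\'eries d'Eisenstein, \emph{Adv. Math.} 228 (2011).

\bibitem{M14} C. M{\oe}glin, Paquets stables des s\'eries discr\`etes
accessibles par endoscopie tordue; leur param\`etre de Langlands,
\emph{Contemp. Math.} 614 (2014).

\bibitem{MR} C. M{\oe}glin and D. Renard, Sur les paquets d'Arthur des groupes
classiques et unitaires non quasi-d\'eploy\'es, arXiv:1803.07662.

\bibitem{MT} C. M{\oe}glin and M. Tadi\'c, Construction of discrete series for
classical $p$-adic groups, \emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem{MW89} C. M{\oe}glin and J.-L. Waldspurger, Le spectre r\'esiduel de
$GL(n)$, \emph{Ann. Sci. \'Ec. Norm. Sup.} 22 (1989).

\bibitem{MW06} C. M{\oe}glin and J.-L. Waldspurger, Sur le transfert des traces
d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu,
\emph{Selecta Math.} 12 (2006).

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of
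quasi-split unitary groups}, Mem. Amer. Math. Soc. 235, 2015.

\bibitem{O} G. I. Ol'shanskii, Intertwining operators and complementary series
in the class of representations induced from parabolic subgroups of the general
linear group over a locally compact division algebra, \emph{Math. USSR Sb.} 22
(1974).

\bibitem{T} M. Tadi\'c, Structure arising from induction and Jacquet modules of
representations of classical $p$-adic groups, \emph{J. Algebra} 177 (1995).

\bibitem{W} J.-L. Waldspurger, La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra), \emph{J. Inst. Math. Jussieu} 2 (2003).

\bibitem{Xu} B. Xu, On the cuspidal support of discrete series for $p$-adic
quasisplit $Sp(N)$ and $SO(N)$, \emph{Manuscripta Math.} 154 (2017).

\bibitem{Z} A. V. Zelevinsky, Induced representations of reductive $p$-adic
groups II, \emph{Ann. Sci. \'Ec. Norm. Sup.} 13 (1980).

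\end{thebibliography}
\end{document}
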